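\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\NL}{\mathcal{N}_L}
\newcommand{\tNL}{\tilde{\mathcal{N}}_L}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Characteristic polynomials by interpolation]
{On characteristic polynomials for a deformed chiral ensemble with a source: a proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Fyodorov, Grela and Strahov for the averaged inverse characteristic polynomial in the $L$-deformed chiral Gaussian Unitary Ensemble with an arbitrary source. The $L$ auxiliary integration variables of that formula are used as additional nodes of Lagrange interpolation, and their contribution averages to zero by the orthogonality of Laguerre polynomials. The same cancellation gives, in a few lines each, the formulae of these authors for the characteristic polynomial, the ratio and the correlation kernel.
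\end{abstract}

\maketitle

\section{Introduction}

Averages of characteristic polynomials carry much of the spectral information about a random matrix. In many determinantal ensembles the characteristic polynomial and its reciprocal produce, on average, the two families of biorthogonal functions, and a ratio produces the correlation kernel \cite{BH,SF,BleherKuijlaars,DF}. Inverse characteristic polynomials also govern the overlaps of left and right eigenvectors of complex Ginibre matrices \cite{Fyodorov}. This application led Fyodorov, Grela and Strahov \cite{FGS} to the ensemble below, for which they wrote the basic averages as integrals whose dimension does not grow with the size of the matrix. Our aim is a simpler proof of their theorems.

Fix integers $N\geq1$, $L\geq0$ and a complex $N\times N$ matrix $\Omega$. The ensemble in question is the probability measure
\begin{equation}\label{distribution}
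c\,e^{-\Tr(XX^*)+\Tr(\Omega X)+\Tr(X^*\Omega^*)}\left[\det(X^*X)\right]^L dX
\end{equation}
on complex $N\times N$ matrices, where $dX$ is the Lebesgue measure. We write $x_1,\ldots,x_N$ and $\omega_1,\ldots,\omega_N$ for the squared singular values of $X$ and $\Omega$, and $\E$ for the expectation.

The case $L=0$ goes back to Desrosiers and Forrester \cite{DF}, see also Forrester and Liu \cite{FL}. There the problem reduces to recovering a polynomial of degree less than $N$ from its values at $\omega_1,\ldots,\omega_N$. For $L\geq1$ the corresponding polynomial has degree up to $N+L-1$, and these $N$ values are too few for interpolation. In Ref.~\cite{FGS} each average is therefore written as a ratio of Laguerre determinants and expanded in minors where necessary. The determinants are then converted into $L$-fold integrals by a formula of Br\'ezin and Hikami \cite{BH}. The second proof in Appendix B of Ref.~\cite{FGS} leads to the same minors. Akemann, Strahov and W\"urfel \cite{ASW} later evaluated ratios with any number of factors for a class of ensembles that contains the case $L=0$. In their more general setting the measure \eqref{distribution} arises when the arguments of $L$ extra characteristic polynomials coalesce at zero; see also Ref.~\cite{AW}.

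We observe that interpolation still works for $L\geq1$. The missing $L$ nodes can be taken to be $-t_1,\ldots,-t_L$, where the $t_i$ are the integration variables that appear in the answer, because the terms attached to these nodes have mean zero. This is Proposition \ref{cancel}(b). It replaces the determinantal formulae for the averages, the expansion in minors and the evaluation of those minors. We take from the literature only the classical integration over singular vectors and, in Section \ref{KernelSection}, the general form of the kernel of a biorthogonal ensemble. The earlier proofs use both as well.

The other ingredients, which we prove for completeness, are known. Interpolation at the random points $x_i$ is used in Section 3 of Ref.~\cite{SF}, in the proof of Proposition 1 of Ref.~\cite{DF} and in Appendix B of Ref.~\cite{FGS}. The principle that interpolation at determinantal nodes is unbiased, which underlies both parts of Proposition \ref{cancel}, is due to Ermakov and Zolotukhin \cite{EZ}; see Ref.~\cite{GBV} for a modern account. The Laguerre integrals of Proposition \ref{transform} are classical, and play a similar role in Refs.~\cite{FL,FGS,ASW}.

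Section \ref{DensitySection} contains the joint density and the cancellation. In Sections \ref{InverseSection} to \ref{KernelSection} we deduce the four theorems of Ref.~\cite{FGS}, for every $\Omega$ and every $L\geq0$:
\begin{itemize}
\item the main formula, for the inverse characteristic polynomial (Theorem \ref{InverseTheorem}),
\item the formula for the characteristic polynomial (Theorem \ref{CPTheorem}),
\item the formula for a ratio (Theorem \ref{RatioTheorem}),
\item the formula for the kernel (Theorem \ref{KernelTheorem}).
\end{itemize}
The large $N$ analysis which Ref.~\cite{FGS} bases on these formulae is not revisited.

\section{The joint density and the auxiliary variables}\label{DensitySection}

Put $\triangle(x)=\prod_{i<j}(x_j-x_i)$ and $F(w)={}_0F_1(1;w)=\sum_{m\geq0}w^m/m!^2$, so that $|F(w)|\leq e^{2\sqrt{|w|}}$. Set
\[
\zeta(v,x)=x^Le^{-x-v}F(vx),\qquad T\varphi(v)=\int_0^\infty\varphi(x)\zeta(v,x)\,dx .
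\]
The transform $T$ is applied only to continuous functions on $[0,\infty)$ of at most polynomial growth. In this Section the $\omega_k$ are assumed to be pairwise distinct.

\subsection{The joint density}

\begin{prop}\label{density}
The points $x_1,\ldots,x_N$ have the joint density
\begin{equation}\label{jpdf}
\frac{1}{\NL}\,\triangle(x)\det\big(F(\omega_kx_j)\big)_{k,j=1}^N\prod_{i=1}^Nx_i^Le^{-x_i}
=\frac{\triangle(x)\det\big(\zeta(\omega_k,x_j)\big)_{k,j=1}^N}{N!\,\det G},
\end{equation}
where the matrix $G=\big(\int_0^\infty x^{n-1}\zeta(\omega_k,x)dx\big)_{n,k=1}^N$ is invertible and $\NL=N!\,e^{\sum_k\omega_k}\det G$.
\end{prop}

\begin{proof}
Write $X=USV$ with $U,V$ unitary and $S=\diag(\sqrt{x_1},\ldots,\sqrt{x_N})$. Then $dX$ becomes a constant multiple of $\triangle^2(x)\,dx\,dU\,dV$, where $dU$ and $dV$ are Haar measures. The Berezin--Karpelevich integral \cite{BK,JSV} states that
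\[
\int_{U(N)}\int_{U(N)}e^{2\operatorname{Re}\Tr(\Omega USV)}dU\,dV
=c_N\frac{\det\big(F(\omega_kx_j)\big)_{k,j=1}^N}{\triangle(\omega)\triangle(x)},
\]
with $c_N$ depending only on $N$. Hence the density is a constant multiple of $\triangle(x)\det(\zeta(\omega_k,x_j))$, and in particular this function has a nonzero integral. To find the integral, replace the second determinant by $N!$ times its diagonal term and integrate $\triangle(x)=\det(x_j^{n-1})$ column by column. The result is $N!\det G$.
\end{proof}

Since $G$ is invertible, there are unique polynomials $p_1,\ldots,p_N$ of degree less than $N$ with $Tp_j(\omega_k)=\delta_{j,k}$. Thus for any $\varphi$ the polynomial
\begin{equation}\label{projection}
f=\sum_{k=1}^NT\varphi(\omega_k)\,p_k
\qquad\text{satisfies}\qquad
Tf(\omega_k)=T\varphi(\omega_k),\quad 1\leq k\leq N.
\end{equation}

\subsection{The transform of a polynomial}

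\begin{prop}\label{transform}
Let $f\neq0$ be a polynomial. Then $Tf$ is a polynomial of degree $\deg f+L$ with the same leading coefficient as $f$, and
\begin{gather}
\int_0^\infty t^m\,Tf(-t)\,e^{-t}dt=0,\qquad 0\leq m<L,\label{orth}\\
f(z)=\frac{e^z}{z^L}\int_0^\infty e^{-s}F(-zs)\,Tf(-s)\,ds,\qquad z\neq0.\label{inversion}
\end{gather}
\end{prop}

\begin{proof}
Let $\ell_n(v)=e^{-v}\frac{d^n}{dv^n}(v^ne^v)$. This is a monic polynomial of degree $n$, equal to $n!L_n(-v)$ in the usual notation for Laguerre polynomials. Termwise integration gives
\[
\int_0^\infty x^ne^{-x}F(vx)\,dx=\sum_{m\geq0}\frac{(n+m)!}{m!^2}v^m=e^v\ell_n(v),
\]
so $T$ maps $x^n$ to $\ell_{n+L}$. This proves the first claim. Since $\ell_n(-t)e^{-t}=\frac{d^n}{dt^n}(t^ne^{-t})$, integration by parts gives
\begin{equation}\label{moments}
\int_0^\infty t^m\ell_n(-t)e^{-t}dt=
\begin{cases}0,&m<n,\\ (-1)^n\,m!^2/(m-n)!,&m\geq n,\end{cases}
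\end{equation}
and \eqref{orth} follows. Multiplying \eqref{moments} by $(-z)^m/m!^2$ and summing over $m$, we get $\int_0^\infty e^{-s}F(-zs)\ell_n(-s)ds=z^ne^{-z}$. This gives \eqref{inversion} for monomials, and hence for all $f$.
\end{proof}

\subsection{Interpolation at random nodes}

We introduce auxiliary random variables $t_1,\ldots,t_L>0$, whose expectation is
\begin{equation}\label{bracket}
\langle h\rangle=\frac{1}{\tNL}\int_{\R_+^L}h(t)\,\triangle^2(t)\prod_{i=1}^LA(t_i)e^{-t_i}dt_i,
\qquad A(s)=\prod_{k=1}^N(s+\omega_k).
\end{equation}
The constant $\tNL>0$ is defined, for any $\Omega$, by $\langle1\rangle=1$. For $L=0$ there is no integration and $\tilde{\mathcal N}_0=1$. The two random polynomials
\[
D(z)=\prod_{i=1}^N(z-x_i),\qquad B(v)=\prod_{k=1}^N(v-\omega_k)\prod_{i=1}^L(v+t_i)
\]
have simple zeros almost surely. Recall Lagrange's formula: if $R$ is monic of degree $n$ with simple zeros $r_1,\ldots,r_n$, and $g$ is a polynomial of degree less than $n$, then
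\begin{equation}\label{Lagrange}
g(z)=\sum_{i=1}^n\frac{g(r_i)}{R'(r_i)}\,\frac{R(z)}{z-r_i}.
\end{equation}
In particular, the coefficient of $z^{n-1}$ in $g$ is $\sum_ig(r_i)/R'(r_i)$. We shall take $R=D$ and $R=B$, and discard the terms described in the next Proposition.

\begin{prop}\label{cancel}
\textbf{(a)} If $T\psi(\omega_k)=0$ for all $k$, and $h$ is a polynomial in the variables $x_j$, $j\neq i$, then
\[
\E\left[\frac{\psi(x_i)}{D'(x_i)}\,h\right]=0 .
\]
\textbf{(b)} If $f$ is any polynomial, and $h$ is a polynomial in the variables $t_j$, $j\neq i$, then
\[
\left\langle\frac{Tf(-t_i)}{B'(-t_i)}\,h\right\rangle=0 .
\]
Besides $h=1$, one may thus take $h=D(z)/(z-x_i)$ in \textup{(a)} and $h=B(v)/(v+t_i)$ in \textup{(b)}.
\end{prop}

\begin{proof}
(a) The quotient $\triangle(x)/D'(x_i)$ is a polynomial which does not involve $x_i$. By \eqref{jpdf} the integrand, as a function of $x_i$, is therefore a linear combination of the functions $\psi(x_i)\zeta(\omega_k,x_i)$. Each of them has integral $T\psi(\omega_k)=0$.

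(b) The denominator $B'(-t_i)=\pm A(t_i)\prod_{j\neq i}(t_i-t_j)$ cancels the factor $A(t_i)$ in \eqref{bracket} and removes $t_i$ from one copy of $\triangle(t)$. The other copy has degree $L-1$ in $t_i$, so the integral over $t_i$ vanishes by \eqref{orth}.

In both cases no denominator is left, so the integrals converge absolutely and the distinguished variable may be integrated first.
\end{proof}

\section{The average of the inverse characteristic polynomial}\label{InverseSection}

From now on $C$ is a simple counter-clockwise contour with $\omega_1,\ldots,\omega_N$ inside and with $-t_1,\ldots,-t_L$ (and $-s$, when this variable is present) outside. For invertible $\Omega$ a single contour in the right half-plane serves for all $t$ and $s$, and the order of integration is immaterial. For singular $\Omega$ the contour depends on these variables, and the contour integral is performed first.

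\begin{thm}\label{InverseTheorem}
Let $X$ be distributed according to \eqref{distribution}, and let $y\in\C\setminus[0,\infty)$.\\
\textbf{(A)} For every source $\Omega$,
\begin{equation}\label{InverseFormula}
\begin{split}
\E\left[\prod_{i=1}^N\frac{1}{y-x_i}\right]
={}&\frac{1}{\tNL}\frac{1}{2\pi i}\int_0^\infty du\,\frac{e^{-u}u^L}{y-u}
\int_C\frac{e^{-v}F(vu)\,dv}{\prod_{k=1}^N(v-\omega_k)}\\
&\times\int_{\R_+^L}\triangle^2(t)\prod_{i=1}^L\frac{A(t_i)}{t_i+v}\,e^{-t_i}dt_i .
\end{split}
\end{equation}
For distinct $\omega_k$ the constants in \eqref{jpdf} and \eqref{bracket} satisfy
\begin{equation}\label{NormRelation}
\NL=\frac{N!\,\triangle(\omega)\prod_{k=1}^Ne^{\omega_k}}{L!\prod_{j=1}^{L-1}j!^2}\,\tNL .
\end{equation}
\textbf{(B)} For $\Omega=\lambda\mathbf 1_N$, $\lambda\in\C$, formula \eqref{InverseFormula} holds with $\prod_k(v-\omega_k)=(v-|\lambda|^2)^N$ and $A(s)=(s+|\lambda|^2)^N$.
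\end{thm}

\begin{proof}
\emph{Distinct $\omega_k$.} Put $\varphi(x)=1/(y-x)$, let $f$ be the polynomial \eqref{projection}, and let $a$ be the coefficient of $x^{N-1}$ in $f$. We show that both sides of \eqref{InverseFormula} equal $a$.

Interpolating $1$ and $f$ at the zeros of $D$, we have
\begin{equation}\label{partial}
\frac1{D(y)}=\sum_{i=1}^N\frac{1}{(y-x_i)D'(x_i)},\qquad a=\sum_{i=1}^N\frac{f(x_i)}{D'(x_i)} .
\end{equation}
By Proposition \ref{cancel}(a) with $\psi=\varphi-f$, the two sums have the same mean. Hence $\E[1/D(y)]=a$.

By Proposition \ref{transform}, $Tf$ has degree less than $N+L$, and its coefficient of $v^{N+L-1}$ is again $a$. Interpolating $Tf$ at the zeros of $B$, we have
\[
a=\sum_{k=1}^N\frac{Tf(\omega_k)}{B'(\omega_k)}+\sum_{i=1}^L\frac{Tf(-t_i)}{B'(-t_i)} .
\]
The second sum has mean zero by Proposition \ref{cancel}(b). In the first sum $Tf(\omega_k)=T\varphi(\omega_k)$. Therefore
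\[
a=\int_0^\infty\frac{du}{y-u}\left\langle\sum_{k=1}^N\frac{\zeta(\omega_k,u)}{B'(\omega_k)}\right\rangle
=\int_0^\infty\frac{du}{y-u}\left\langle\frac1{2\pi i}\int_C\frac{\zeta(v,u)}{B(v)}\,dv\right\rangle,
\]
which is the right-hand side of \eqref{InverseFormula}.

\smallskip
\emph{Arbitrary $\Omega$.} Sources with distinct $\omega_k$ are dense, so it suffices to see that both sides of \eqref{InverseFormula} are continuous in $\Omega$. On the left this follows from \eqref{distribution} by dominated convergence. On the right, replace each factor $A(t_i)/(t_i+v)$ by the polynomial $\big(A(t_i)-A(-v)\big)/(t_i+v)$. Since $A(-v)=\pm\prod_k(v-\omega_k)$, the integrand changes by a function holomorphic inside $C$, and the integral is unchanged. The only poles are now the $\omega_k$. Hence $C$ may be taken to be a fixed large circle, and dominated convergence applies thanks to the bound on $F$. This proves \eqref{InverseFormula} in general, including (B).

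\smallskip
\emph{The constants.} Relation \eqref{NormRelation}, which is not needed elsewhere in this paper, is a standard Vandermonde computation (cf.\ Ref.~\cite{BH}). Put $(v_1,\ldots,v_{L+N})=(-t_1,\ldots,-t_L,\omega_1,\ldots,\omega_N)$. The $\ell_n$ are monic, so $\det(\ell_{n-1}(v_j))=\triangle(v)=\triangle(-t)\triangle(\omega)\prod_iA(t_i)$, and
\[
\triangle(\omega)\,\tNL=\int_{\R_+^L}\triangle(-t)\det\big(\ell_{n-1}(v_j)\big)_{n,j=1}^{L+N}\prod_{i=1}^Le^{-t_i}dt_i .
\]
By antisymmetry in $t$ we may replace $\triangle(-t)$ by $L!\prod_i\ell_{i-1}(-t_i)$. By \eqref{moments}, integration over $t_i$ then turns the $i$th column into $(i-1)!^2$ times the $i$th unit vector. The remaining block is $(\ell_{L+n-1}(\omega_k))_{n,k=1}^N=G$. Thus $\triangle(\omega)\tNL=L!\,\big(\prod_{j=1}^{L-1}j!^2\big)\det G$, and \eqref{NormRelation} follows from Proposition \ref{density}.
\end{proof}

\section{The average of the characteristic polynomial}\label{CPSection}

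\begin{thm}\label{CPTheorem}
Let $X$ be distributed according to \eqref{distribution}, and let $z\in\C\setminus\{0\}$.\\
\textbf{(A)} For every source $\Omega$,
\begin{equation}\label{CPFormula}
\E\left[\prod_{i=1}^N(z-x_i)\right]
=(-1)^{N+L}\frac{e^z}{z^L}\int_0^\infty e^{-s}F(-zs)A(s)\left\langle\prod_{i=1}^L(s-t_i)\right\rangle ds .
\end{equation}
\textbf{(B)} For $\Omega=\lambda\mathbf 1_N$ the formula holds with $A(s)=(s+|\lambda|^2)^N$.
\end{thm}

\begin{proof}
Both sides are continuous in $\Omega$, so let the $\omega_k$ be distinct. Subtracting from $\varphi(x)=x^N$ the polynomial \eqref{projection}, we obtain a monic polynomial $P$ of degree $N$ with $TP(\omega_k)=0$ for all $k$. The differences $P-D$ and $TP-B$ have degrees less than $N$ and $N+L$ respectively, so \eqref{Lagrange} gives
\[
P(z)-D(z)=\sum_{i=1}^N\frac{P(x_i)}{D'(x_i)}\frac{D(z)}{z-x_i},\qquad
TP(v)-B(v)=\sum_{i=1}^L\frac{TP(-t_i)}{B'(-t_i)}\frac{B(v)}{v+t_i}.
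\]
Both sums have mean zero by Proposition \ref{cancel}. Hence $\E[D]=P$ and $TP=\langle B\rangle$. Since $B(-s)=(-1)^{N+L}A(s)\prod_i(s-t_i)$, formula \eqref{inversion} applied to $P$ is \eqref{CPFormula}.
\end{proof}

\section{The average of a ratio of characteristic polynomials}\label{RatioSection}

For $x\in\C\setminus\{0\}$ and $y>0$ define
\begin{equation}\label{kernel}
\begin{split}
K_N(x,y)={}&\frac{(-1)^{N+L+1}e^{x-y}}{\tNL}\left(\frac yx\right)^L
\frac1{2\pi i}\int_C\frac{e^{-u}F(uy)\,du}{\prod_{k=1}^N(u-\omega_k)}
\int_0^\infty ds\,e^{-s}F(-xs)\frac{A(s)}{s+u}\\
&\times\int_{\R_+^L}\triangle^2(t)\prod_{i=1}^L(s-t_i)\frac{A(t_i)}{t_i+u}\,e^{-t_i}dt_i .
\end{split}
\end{equation}

\begin{thm}\label{RatioTheorem}
Let $X$ be distributed according to \eqref{distribution}, and let $v\in\C\setminus\{0\}$ and $z\in\C\setminus[0,\infty)$.\\
\textbf{(A)} For every source $\Omega$,
\begin{equation}\label{RatioFormula}
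\E\left[\prod_{i=1}^N\frac{v-x_i}{z-x_i}\right]=\int_0^\infty\frac{v-x}{z-x}\,K_N(v,x)\,dx .
\end{equation}
\textbf{(B)} For $\Omega=\lambda\mathbf 1_N$ the formula holds with $\prod_k(u-\omega_k)=(u-|\lambda|^2)^N$ and $A(s)=(s+|\lambda|^2)^N$ in \eqref{kernel}.
\end{thm}

\begin{proof}
Let the $\omega_k$ be distinct. Interpolate $Tp_k$ at the zeros of $B$ and take the mean. Since $Tp_k(\omega_j)=\delta_{j,k}$, Proposition \ref{cancel}(b) leaves a single term:
\[
Tp_k(-s)=-\left\langle\frac{B(-s)}{(s+\omega_k)B'(\omega_k)}\right\rangle .
\]
Insert this in \eqref{inversion}, multiply by $\zeta(\omega_k,y)$ and sum over $k$. By the residue theorem,
\begin{equation}\label{kernelsum}
\sum_{k=1}^Np_k(x)\zeta(\omega_k,y)
=-\frac{e^x}{x^L}\int_0^\infty e^{-s}F(-xs)
\left\langle\frac{B(-s)}{2\pi i}\int_C\frac{\zeta(u,y)\,du}{(s+u)B(u)}\right\rangle ds
=K_N(x,y).
\end{equation}
Now put $\varphi(x)=(v-x)/(z-x)$, and let $f$ be the polynomial \eqref{projection}. By \eqref{kernelsum}, the right-hand side of \eqref{RatioFormula} is $f(v)$. The first identity in \eqref{partial} and formula \eqref{Lagrange} give
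\[
\frac{D(v)}{D(z)}-f(v)=\sum_{i=1}^N\frac{\varphi(x_i)-f(x_i)}{D'(x_i)}\,\frac{D(v)}{v-x_i},
\]
and this has mean zero by Proposition \ref{cancel}(a). So \eqref{RatioFormula} holds for distinct $\omega_k$.

For general $\Omega$, replace the factors $A(t_i)/(t_i+u)$ and $A(s)/(s+u)$ in \eqref{kernel} by polynomials, as in the proof of Theorem \ref{InverseTheorem}. Dominated convergence then shows that $K_N(x,y)$ is jointly continuous in $(\Omega,x,y)$, and that both sides of \eqref{RatioFormula} are continuous in $\Omega$.
\end{proof}

\section{The correlation kernel}\label{KernelSection}

\begin{thm}\label{KernelTheorem}
For every source $\Omega$, the squared singular values of a matrix with distribution \eqref{distribution} form a determinantal point process on $(0,\infty)$ with the correlation kernel \eqref{kernel}.
\end{thm}

\begin{proof}
We use the standard fact about biorthogonal ensembles (Ref.~\cite{Borodin}; see also Section 1 of Ref.~\cite{DF}). If $N$ points have a density proportional to $\det(\eta_k(x_j))\det(\xi_k(x_j))$, and $\int\eta_j\xi_k\,dx=\delta_{j,k}$, then their $n$-point correlation functions are $\det(K(x_i,x_j))_{i,j=1}^n$, where $K(x,y)=\sum_k\eta_k(x)\xi_k(y)$.

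For distinct $\omega_k$ the $p_k$ form a basis of the polynomials of degree less than $N$. Hence \eqref{jpdf} has the above form with $\eta_k=p_k$ and $\xi_k=\zeta(\omega_k,\cdot)$, and $K=K_N$ by \eqref{kernelsum}. The resulting identities for the correlation functions, integrated against continuous functions with compact support in $(0,\infty)^n$, extend to every $\Omega$ by the continuity of the measure \eqref{distribution} and of $K_N$.
\end{proof}

\end{document}
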